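\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\DCP}{\mathcal{DCP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dendroids without the double commutant property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A compact space $K$ has the double commutant property if, for every real function $\varphi\in C(K)$, the double commutant of the multiplication operator $M_\varphi$ on $C(K)$ is the closed unital algebra generated by $M_\varphi$. We construct a dendroid $Y$ and a non-injective function $\varphi:Y\to[0,1]$ such that only multiplication operators commute with $M_\varphi$. So an arcwise connected continuum need not have the double commutant property. We also show that this property is preserved neither by monotone retractions nor by inverse limits with open bonding maps, and that it can fail for a dendroid in which Cantor boxes are dense. This answers questions of Kitover.
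\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact metrizable space and $C(K)$ be the Banach space of continuous scalar functions on $K$. The scalars can be either real or complex. Each function $g\in C(K)$ determines the {\em multiplication operator} $M_g:f\mapsto gf$. The {\em commutant} $\mathcal F'$ of a family $\mathcal F$ of operators on $C(K)$ consists of all bounded operators that commute with every member of $\mathcal F$. The algebra $\mathcal F''=(\mathcal F')'$ is called the {\em double commutant} of $\mathcal F$.

For a real function $\varphi\in C(K)$, the Weierstrass theorem identifies the closed unital algebra generated by $M_\varphi$ with $\{M_{h\circ\varphi}:h\in C(\varphi(K))\}$. This algebra lies in $\{M_\varphi\}''$. If the two algebras coincide for every real $\varphi\in C(K)$, then $K$ is said to have the {\em double commutant property}, and we write $K\in\DCP$.

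By a {\em continuum} we mean a non-empty connected compact metrizable space. A continuum is {\em hereditarily unicoherent} if any two of its subcontinua have connected intersection. A {\em dendroid} is an arcwise connected hereditarily unicoherent continuum. A {\em Cantor box} in $K$ is an open subset homeomorphic to the product of the Cantor set and an open interval.

Kitover \cite{K1} proved that every locally connected continuum belongs to $\DCP$. In \cite{K2} he studied the property for arcwise connected continua, proved that it is preserved by open maps, and asked the following questions, see \cite[Problems 6.1--6.4]{K2}.

\begin{problem}\label{prob}\leavevmode
\begin{enumerate}
\item Does every arcwise connected continuum belong to $\DCP$?
\item Does this hold if the points having a locally connected open neighborhood or a Cantor box neighborhood form a dense set?
\item Does every dendroid belong to $\DCP$?
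\item Does a retract of a continuum in $\DCP$ belong to $\DCP$?
\item Is $\DCP$ preserved by inverse limits with open bonding maps?
\end{enumerate}
\end{problem}

We shall show that all five questions have negative answers. Our first theorem answers (1) and (3).

\begin{theorem}\label{main1}
There are a dendroid $Y$ and a non-injective continuous function $\varphi:Y\to[0,1]$ such that every bounded operator on $C(Y)$ commuting with $M_\varphi$ is a multiplication operator. Consequently, $\{M_\varphi\}''=\{M_g:g\in C(Y)\}$ and $Y\notin\DCP$.
\end{theorem}

The double commutant of $M_\varphi$ always consists of multiplication operators, so here it is as large as possible. The second theorem answers (2) and (5).

\begin{theorem}\label{main2}
There is a dendroid $K\notin\DCP$ such that
\begin{enumerate}
\item the union of the Cantor boxes of $K$ is dense in $K$;
\item $K$ is the limit of an inverse sequence of dendroids $K_n\in\DCP$ with open surjective bonding maps.
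\end{enumerate}
\end{theorem}

To see that the dendroids $K_n$ belong to $\DCP$ we need a sufficient condition.

\begin{theorem}\label{pos}
If an arcwise connected continuum has a dense open locally connected subset, then it belongs to $\DCP$.
\end{theorem}

Theorem~\ref{pos} is close to the positive results of \cite{K1} and \cite[\S4]{K2}, and we claim no priority for it. In particular, the use of arcwise connectedness in its proof has a counterpart in the remark preceding \cite[Theorem 4.4]{K2}. We give a complete proof based on Michael's selection theorem. Together with Theorem~\ref{main1} it answers (4).

\begin{corollary}\label{retract}
Every arcwise connected continuum is the image of a continuum in $\DCP$ under a monotone retraction. Hence $\DCP$ is not preserved by monotone retractions.
\end{corollary}

The examples use the classical method of condensation of singularities. Along each basic arc of $Y$ the function $\varphi$ is a Cantor staircase. Each step of this staircase is a limit of further arcs, on which $\varphi$ takes values in short intervals below the height of the step. Lemma~\ref{key} shows that $\varphi$ is then open at no point of the step, and Lemma~\ref{lsc} turns this into a restriction on the commutant.

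The dendroid is described in Section~\ref{s:Y} and the functions on it in Section~\ref{s:level}. Theorems~\ref{main1}, \ref{pos} and \ref{main2} are proved in Sections~\ref{s:t1}, \ref{s:pos} and \ref{s:t2}, respectively.

\section{Preliminaries}

\subsection{Operators and measures}
Let $R$ be a bounded operator on $C(K)$. By the Riesz representation theorem, there are unique Radon measures $\mu_x$, $x\in K$, such that
$$(Rf)(x)=\int f\,d\mu_x\quad\mbox{for all }f\in C(K).$$
We call $(\mu_x)_{x\in K}$ the {\em kernel} of $R$. For $g\in C(K)$ we have
$$(RM_gf-M_gRf)(x)=\int(g-g(x))f\,d\mu_x.$$
Therefore
\begin{equation}\label{comm}
RM_g=M_gR\iff\supp\mu_x\subset g^{-1}(g(x))\mbox{ for every }x\in K.
\end{equation}

An operator $R$ commuting with all multiplication operators satisfies $Rf=RM_f1=f\cdot R1$. So $\{M_\varphi\}''$ consists of multiplication operators. Moreover, a continuous function which is constant on the fibers of $\varphi$ has the form $h\circ\varphi$ with continuous $h$. Thus $K\in\DCP$ if and only if, for every real $\varphi\in C(K)$, each $g$ with $M_g\in\{M_\varphi\}''$ is constant on the fibers of $\varphi$.

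\begin{lemma}\label{lsc}
Let $(\mu_x)$ be the kernel of an operator $R\in\{M_\varphi\}'$ and $V\subset K$ be an open set. Then the set $W=\{x\in K:V\cap\supp\mu_x\ne\emptyset\}$ is open and $\varphi(W)\subset\varphi(V)$.
\end{lemma}

\begin{proof}
The set $W$ is the union of the open sets $\{x:(Rf)(x)\ne0\}$, where $f$ runs over the continuous functions vanishing outside $V$. The inclusion follows from (\ref{comm}).
\end{proof}

\subsection{Selections of measures}
A multi-valued map $F:J\multimap K$ is {\em lower semi-continuous} if the set $\{s\in J:F(s)\cap V\ne\emptyset\}$ is open for every open $V\subset K$. Michael's theorem \cite[Theorem 3.2$''$]{Mi} says that a lower semi-continuous map from a paracompact space to the non-empty closed convex subsets of a Banach space has a continuous selection. We recall a standard consequence of it. By $P(K)$ we denote the space of probability measures on $K$ with the weak$^*$ topology.

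\begin{lemma}\label{sel}
Let $J$ be an interval and $F:J\multimap K$ be a lower semi-continuous map with non-empty closed values in a compact metrizable space. Then there is a continuous map $J\to P(K)$, $s\mapsto\nu_s$, such that $\supp\nu_s\subset F(s)$ for all $s\in J$.
\end{lemma}

\begin{proof}
The metrizable compact convex set $P(K)$ embeds affinely into $\ell_2$, and the sets $P(F(s))\subset P(K)$ are compact and convex. Finitely supported measures are dense in $P(F(s))$, and each point of $F(s)$ is close to a point of $F(s')$ when $s'$ is close to $s$. Hence the map $s\mapsto P(F(s))$ is lower semi-continuous and Michael's theorem applies.
\end{proof}

\subsection{Tree-like continua and hairs}\label{ss:hair}
A continuum is {\em tree-like} if for every $\e>0$ it admits a continuous map to a finite tree with fibers of diameter $<\e$. Such a continuum is hereditarily unicoherent. Indeed, if two subcontinua have disconnected intersection, then so do their images under any map with sufficiently small fibers, which is impossible in a tree.

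Let $X$ be a continuum and $(e_n)_{n\in\IN}$ be a dense sequence of distinct points of $X$. Consider the continuum
$$X^+=(X\times\{0\})\cup\bigcup_{n\in\IN}\{e_n\}\times[0,2^{-n}]\subset X\times[0,1]$$
and identify $X$ with $X\times\{0\}$. The {\em hairs} $\{e_n\}\times(0,2^{-n})$ are open in $X^+$ and have dense union. The projection $X^+\to X$ is a retraction which is {\em monotone}, that is, has connected fibers.

If $X$ is arcwise connected, then so is $X^+$. The same holds for tree-likeness: a map of $X$ to a tree extends to $X^+$ if we attach finitely many hairs to the tree and collapse all the other hairs.

\section{The dendroid $Y$}\label{s:Y}

Let $C\subset[0,1]$ be the middle-thirds Cantor set. The closures $[p_i,q_i]$, $i\in\IN$, of the components of $[0,1]\setminus C$ will be called {\em gaps}. For each pair $a=(i,k)\in\IN^2$ put $p_a=p_i$ and $q_a=q_i$, and choose a point $u_a\in(0,p_a)$ which lies in no gap and satisfies
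\begin{equation}\label{ua}
p_a-u_a<2^{-i-k-1}.
\end{equation}
Let $f_a:[0,1]\to[u_a,q_a]$ be the increasing affine bijection. Its slope is less than $\frac13+\frac18<\frac12$.

Let $\A$ be the countable set of finite words in the alphabet $\IN^2$, including the empty word $\emptyset$. We write $\alpha\le\beta$ if $\alpha$ is an initial segment of $\beta$. Define $Y$ as the closed subset of the Hilbert cube $[0,1]^\A$ given by the equations
$$y_{\alpha a}\cdot y_{\alpha b}=0\quad\mbox{and}\quad y_{\alpha a}\cdot\big(y_\alpha-f_a(y_{\alpha a})\big)=0,$$
where $\alpha\in\A$ and $a,b\in\IN^2$ are distinct letters.

Since $f_a>0$, the inequality $y_{\alpha a}>0$ implies $y_\alpha>0$. So for each $y\in Y$ the set $\{\emptyset\}\cup\{\alpha:y_\alpha>0\}$ is closed under taking initial segments and is linearly ordered. We call it the {\em chain} of $y$. A point with infinite chain is called an {\em end}. Let $U_\alpha$ be the open set of points whose chain contains $\alpha$. Thus $U_\emptyset=Y$, and $U_\alpha\cap U_\beta=\emptyset$ for incomparable words $\alpha,\beta$.

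For a word $\alpha=a_1\dots a_n$ define an embedding $\sigma_\alpha:[0,1]\to Y$ as follows. The point $y=\sigma_\alpha(t)$ has the coordinates $y_\alpha=t$ and
$$y_{a_1\dots a_m}=f_{a_{m+1}}\circ\dots\circ f_{a_n}(t)\quad\mbox{for }0\le m<n,$$
and all its other coordinates vanish. Observe that $\sigma_{\alpha a}(0)=\sigma_\alpha(u_a)$. If the chain of a point $y$ has a last element $\alpha$, then $y=\sigma_\alpha(y_\alpha)$. Passing to the limit in the defining equations, we get
\begin{equation}\label{closure}
\overline U_{\alpha a}=U_{\alpha a}\cup\{\sigma_\alpha(u_a)\}\subset U_\alpha.
\end{equation}

Each infinite sequence of letters $a_1a_2\dots$ determines exactly one end, namely the point of the intersection $\bigcap_nU_{a_1\dots a_n}=\bigcap_n\overline U_{a_1\dots a_n}$. This intersection is non-empty by compactness, and it is a singleton because the maps $f_a$ have slopes $<\frac12$.

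By a {\em finite subtree} of $\A$ we understand a non-empty finite set $T\subset\A$ closed under taking initial segments. The space $Y_T=\bigcup_{\alpha\in T}\sigma_\alpha([0,1])$ is a finite tree, since it is built from $\sigma_\emptyset([0,1])$ by attaching the arcs $\sigma_{\alpha a}([0,1])$ one at a time at the points $\sigma_\alpha(u_a)$. The numbers $0$ and $u_a$ lie in no gap, so:
\begin{itemize}
\item[$(*)$] if $\alpha\in T$ and $t$ lies in a gap, then $\sigma_\alpha(O)$ is open in $Y_T$ for every sufficiently small open interval $O\ni t$.
\end{itemize}

Replacing the coordinates outside $T$ by zero, we obtain a retraction $r_T:Y\to Y_T$. Explicitly, $r_T(y)=\sigma_\alpha(y_\alpha)$, where $\alpha$ is the last element of the chain of $y$ that belongs to $T$.

\begin{lemma}
The space $Y$ is a tree-like dendroid.
\end{lemma}

\begin{proof}
Each point which is not an end lies in some tree $Y_T$. If $y$ is the end determined by $a_1a_2\dots$, then the consecutive arcs $\sigma_{a_1\dots a_n}([0,u_{a_{n+1}}])$ lie in the compact sets $\overline U_{a_1\dots a_n}$, which decrease to $\{y\}$. Together with $y$ they form a path from $\sigma_\emptyset(0)$ to $y$. So $Y$ is arcwise connected. It is tree-like because the retractions $r_T$ converge uniformly to the identity as $T$ increases to $\A$.
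\end{proof}

\begin{lemma}\label{dense}
Each non-empty open set $V\subset Y$ contains $U_\gamma$ for some $\gamma\in\A$.
\end{lemma}

\begin{proof}
Fix $y\in V$. Choose a finite subtree $T$ and $\e>0$ such that $V$ contains every point $y'\in Y$ with $|y'_\beta-y_\beta|<2\e$ for all $\beta\in T$. Let $\alpha$ be the last element of the chain of $y$ in $T$, and put $O=[0,1]\cap(y_\alpha-\e,y_\alpha+\e)$.

The union of the gaps is dense in $[0,1]$, and each gap lies in the image of infinitely many maps $f_a$. So we can choose successively letters $a_1,a_2,\dots$ such that $\alpha a_1\notin T$ and each of the open sets $(f_{a_1}\circ\dots\circ f_{a_n})^{-1}(O)$ is non-empty. Take $n$ with $2^{-n}<\e$ and put $\gamma=\alpha a_1\dots a_n$.

For $y'\in U_\gamma$ we have $|y'_\alpha-y_\alpha|<2\e$ and $r_T(y')=\sigma_\alpha(y'_\alpha)$. Since the coordinates of $\sigma_\alpha$ are $1$-Lipschitz, $y'\in V$.
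\end{proof}

Fix one letter $\star\in\IN^2$, and for $\alpha\in\A$ denote by $e_\alpha$ the end determined by the sequence $\alpha{\star}{\star}{\star}\cdots$. Since $e_\alpha\in U_\alpha$, the countable set $\{e_\alpha:\alpha\in\A\}$ is dense in $Y$.

\section{Level systems}\label{s:level}

Throughout this section we fix the following data:
\begin{itemize}
\item a countable dense set $D\subset(0,1)$;
\item dense subsets $D_\alpha\subset D$, $\alpha\in\A$, such that $D_\alpha\subset D_\beta$ whenever $\alpha\le\beta$;
\item for each $s\in D$, a set $G_s\subset D$ formed by a strictly increasing sequence converging to $s$;
\item a parameter space $Z$, which is either a singleton or a Cantor set.
\end{itemize}

Let $\psi$ be a continuous real function on a space $X$. A point $x\in X$ with $\psi(x)=s\in D$ will be called {\em two-sided} for $\psi$ if, for every neighborhood $V$ of $x$, the image $\psi(V)$ meets both $G_s$ and $(s,\infty)$. Lemma~\ref{lsc} implies:

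\begin{lemma}\label{transfer}
Let $(\mu_x)$ be the kernel of an operator commuting with $M_\psi$. If $x$ is two-sided for $\psi$, then every point of $\supp\mu_x$ is two-sided for $\psi$ and lies in the same fiber as $x$.
\end{lemma}

Our aim is to construct functions having no two-sided points in prescribed fibers. A {\em staircase} is a continuous non-decreasing function $\lambda:[0,1]\to[0,1]$ whose non-degenerate fibers are exactly the gaps. Its values on the gaps are its {\em steps}.

A {\em level system} is a family of staircases $\lambda^z_\alpha$, where $\alpha\in\A$ and $z\in Z$, such that each map $z\mapsto\lambda_\alpha^z$ is locally constant and the intervals $J^z_\alpha=\lambda^z_\alpha([0,1])$ satisfy the following conditions:
\begin{itemize}
\item[(L1)] $J^z_\emptyset=[0,1]$, and the set of steps of $\lambda^z_\alpha$ is $D_\alpha\cap J^z_\alpha$;
\item[(L2)] $\lambda^z_{\alpha a}(0)=\lambda^z_\alpha(u_a)$ and $\lambda^z_{\alpha a}(1)<\lambda^z_\alpha(p_a)$;
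\item[(L3)] given $\e>0$ and $s\in D$, for all but finitely many $\alpha$ every interval $J^z_\alpha$, $z\in Z$, has length $<\e$ and misses $G_s\cup\{s\}$.
\end{itemize}

By (L2), $J^z_\beta\subset J^z_\alpha$ for $\alpha\le\beta$. So a level system determines a {\em level function} $\Phi:Y\times Z\to[0,1]$. We put
$$\Phi(\sigma_\alpha(t),z)=\lambda^z_\alpha(t),$$
which is consistent by (L2). For an end $y$ we let $\Phi(y,z)$ be the unique common point of the intervals $J^z_\alpha$ with $\alpha$ in the chain of $y$. Observe that $\Phi(U_\alpha\times\{z\})\subset J^z_\alpha$.

\begin{lemma}
The level function is continuous.
\end{lemma}

\begin{proof}
For each finite subtree $T$ the function $\Phi_T(y,z)=\Phi(r_T(y),z)$ is continuous. If $r_T(y)\ne y$, then $y\in U_{\alpha a}$ for some $\alpha\in T$ with $\alpha a\notin T$, and $y_\alpha\in[u_a,q_a]$. In this case both $\Phi(y,z)$ and $\Phi_T(y,z)=\lambda^z_\alpha(y_\alpha)$ lie in the interval $[\lambda_\alpha^z(u_a),\lambda_\alpha^z(p_a)]$.

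Given $\e>0$, only finitely many words $\alpha a$ satisfy $\lambda_\alpha^z(p_a)-\lambda_\alpha^z(u_a)\ge\e$ for some $z$. Indeed, (L3) leaves finitely many possibilities for $\alpha$. For each of them there are only finitely many distinct functions $\lambda^z_\alpha$, and their uniform continuity together with (\ref{ua}) leaves finitely many possibilities for $a$. If $T$ contains all these words, then $|\Phi-\Phi_T|<\e$.
\end{proof}

The next lemma is the principal property of level functions.

\begin{lemma}\label{key}
If $y\in U_\alpha$, $z\in Z$ and $\Phi(y,z)\in D_\alpha$, then the point $(y,z)$ is not two-sided for $\Phi$.
\end{lemma}

\begin{proof}
Put $s=\Phi(y,z)$. By (L3), $y$ is not an end. So $y=\sigma_\beta(t)$, where $\beta\ge\alpha$ is the last element of the chain of $y$. Let $\lambda=\lambda^z_\beta$ and let $Z'$ be the open set of all $z'\in Z$ with $\lambda^{z'}_\beta=\lambda$. Since $s\in D_\beta\cap J_\beta^z$, the fiber $\lambda^{-1}(s)$ is a gap $[p,q]$ containing $t$.

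By (L3), there is a finite subtree $T\ni\beta$ such that $J^{z'}_\gamma$ misses $G_s\cup\{s\}$ for all $\gamma\notin T$ and $z'\in Z$. Take a small open interval $O\subset(0,1)$ containing $t$. By $(*)$, the set $V=r_T^{-1}(\sigma_\beta(O))$ is a neighborhood of $y$. For each point $(y',z')\in V\times Z'$ one of two possibilities holds:
\begin{itemize}
\item[(a)] $y'\in\sigma_\beta(O)$, and then $\Phi(y',z')\in\lambda(O)$;
\item[(b)] $y'\in U_{\beta a}$ for some $\beta a\notin T$, and then $y'_\beta\in O\cap[u_a,q_a]$ and $\Phi(y',z')\in J^{z'}_{\beta a}$.
\end{itemize}

If $t<q$, choose $O\subset(0,q)$. In case (a) we get $\Phi(y',z')\le s$. In case (b) we have $u_a<q$, so the interval $J^{z'}_{\beta a}$ starts at the point $\lambda(u_a)\le s$. This interval misses $s$ and hence lies below $s$. Thus $\Phi(V\times Z')$ misses $(s,\infty)$.

If $t=q$, choose $O\subset(p,1)$. In case (a) we get $\Phi(y',z')\ge s$, and in case (b) the value $\Phi(y',z')$ lies in an interval missing $G_s$. Thus $\Phi(V\times Z')$ misses $G_s$.
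\end{proof}

It remains to construct level systems. We start with a single staircase.

\begin{lemma}\label{stair}
Let $\alpha\in\A$, and let $J\subset[0,1]$ and $[b,c]\subset\Int J$ be non-degenerate closed intervals whose end-points do not belong to $D$. Then there is a staircase $\lambda$ with image $J$ and set of steps $D_\alpha\cap J$ such that $\lambda(u_\star)=b$, $\lambda(p_\star)>c$, and $\lambda(u_a)\notin D$ for all letters $a$.
\end{lemma}

\begin{proof}
The Cantor function $\kappa$ is a staircase whose set of steps $A$ consists of the dyadic rationals in $(0,1)$. Choose a countable dense set $B\subset(0,1)\setminus A$ containing all the points $\kappa(u_a)$. Put $A'=D_\alpha\cap J$ and choose a countable dense set $B'\subset(\Int J)\setminus D$ containing $b$. Pick a point $c'\in A'$ with $c'>c$.

Cantor's back-and-forth argument extends the assignment $\kappa(u_\star)\mapsto b$, $\kappa(p_\star)\mapsto c'$ to an order isomorphism $A\cup B\to A'\cup B'$ that maps $A$ onto $A'$ and $B$ onto $B'$. This isomorphism extends to an increasing homeomorphism $h:[0,1]\to J$. Put $\lambda=h\circ\kappa$.
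\end{proof}

A family $\Theta$ of continuous functions $Z\to(0,1)\setminus D$ will be called {\em rich} if, for every locally constant assignment $z\mapsto J^z$ of non-degenerate closed subintervals of $[0,1]$, there is $\theta\in\Theta$ with $\theta(z)\in\Int J^z$ for all $z$. For instance, the family of all continuous functions $Z\to(0,1)\setminus D$ is rich.

\begin{lemma}\label{exist}
For each rich family $\Theta$ there is a level system whose level function satisfies $\Phi(e_\alpha,\cdot)\in\Theta$ for all $\alpha\in\A$.
\end{lemma}

\begin{proof}
Enumerate $D=\{s_m:m\in\IN\}$ and fix a bijection $n:\A\setminus\{\emptyset\}\to\IN$. For $\beta\ne\emptyset$, call a non-degenerate closed interval {\em $\beta$-small} if its end-points do not belong to $D$, its length is less than $2^{-n(\beta)}$, and it misses the compact set $\bigcup_{m\le n(\beta)}(G_{s_m}\cup\{s_m\})$. This compact set lies in $D$. Hence each point of $(0,1)\setminus D$ is an interior point of arbitrarily short $\beta$-small intervals, and is also the left end-point of arbitrarily short $\beta$-small intervals.

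By induction on the length of $\alpha$ we construct intervals $J^z_\alpha$, locally constant in $z$, and functions $\theta_\alpha\in\Theta$ with $\theta_\alpha(z)\in\Int J^z_\alpha$. We start with $J^z_\emptyset=[0,1]$ and any $\theta_\emptyset\in\Theta$.

Assume that $J^z_\alpha$ and $\theta_\alpha$ are given. First choose $(\alpha\star)$-small intervals $J^z_{\alpha\star}\subset\Int J^z_\alpha$ containing $\theta_\alpha(z)$ in their interiors. An interval suitable for one parameter is suitable for all nearby parameters. Since $Z$ is compact and zero-dimensional, the choice can be made locally constant in $z$. Put $\theta_{\alpha\star}=\theta_\alpha$.

Next apply Lemma~\ref{stair} to each of the finitely many pairs $J^z_{\alpha\star}\subset J^z_\alpha$. This gives staircases $\lambda^z_\alpha$, locally constant in $z$. For each letter $a\ne\star$ choose, again locally constantly, an $(\alpha a)$-small interval $J^z_{\alpha a}$ with left end-point $\lambda^z_\alpha(u_a)\notin D$ and right end-point less than $\lambda_\alpha^z(p_a)$. Finally, use the richness of $\Theta$ to choose $\theta_{\alpha a}$.

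The conditions (L1) and (L2) hold by construction, and (L3) holds because $J^z_\beta$ is $\beta$-small for every $\beta\ne\emptyset$. The point $\theta_\alpha(z)$ belongs to all the intervals $J^z_{\alpha\star\dots\star}$, so $\Phi(e_\alpha,z)=\theta_\alpha(z)$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:t1}

Choose pairwise disjoint countable dense sets $E_\alpha\subset(0,1)$, $\alpha\in\A$, and put
$$D_\alpha=\bigcup_{\beta\le\alpha}E_\beta\quad\mbox{and}\quad D=\bigcup_{\alpha\in\A}E_\alpha.$$
Choose the sequences $G_s$ arbitrarily. Let $Z$ be a singleton, which will be omitted from the notation. Lemma~\ref{exist} gives a level system $(\lambda_\alpha)$ with a continuous level function $\varphi:Y\to[0,1]$. This function is not injective, because staircases are constant on gaps.

Let $R$ be a bounded operator commuting with $M_\varphi$, and $(\mu_x)$ be its kernel. Fix a non-empty word $\beta$.

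\begin{claim}\label{cl1}
If $x\notin U_\beta$, then $U_\beta\cap\supp\mu_x=\emptyset$.
\end{claim}

\begin{proof}
By Lemma~\ref{lsc}, the set $W=\{x\in Y:U_\beta\cap\supp\mu_x\ne\emptyset\}$ is open. Assume that $W\not\subset U_\beta$ and write $\beta=\alpha a$. By (\ref{closure}), the only boundary point of $U_\beta$ is $\sigma_\alpha(u_a)$. It is a limit of points $\sigma_\alpha(t)$ lying outside $\overline U_\beta$. Hence the open set $W\setminus\overline U_\beta$ is not empty, and by Lemma~\ref{dense} it contains some $U_\gamma$. Clearly $\beta\not\le\gamma$, so $E_\beta\cap D_\gamma=\emptyset$.

Pick $s\in E_\beta\cap\Int J_\gamma$. It is not a step of $\lambda_\gamma$, so $\lambda_\gamma^{-1}(s)$ is a single point $t\in(0,1)$. Then $\varphi$ maps each neighborhood of $x=\sigma_\gamma(t)$ onto a neighborhood of $s$, and hence $x$ is two-sided. Since $x\in W$, Lemma~\ref{transfer} gives a two-sided point $y\in U_\beta$ with $\varphi(y)=s\in D_\beta$. This contradicts Lemma~\ref{key}.
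\end{proof}

\begin{claim}\label{cl2}
If $x\in U_\beta$, then $\supp\mu_x\subset\overline U_\beta$.
\end{claim}

\begin{proof}
Let $T$ be the finite subtree of proper initial segments of $\beta$. Each point outside $U_\beta\cup Y_T$ lies in a set $U_\delta$ with $\delta$ incomparable with $\beta$. Applying Claim~\ref{cl1} to these words $\delta$, we get
\begin{equation}\label{supp}
\supp\mu_x\subset U_\beta\cup Y_T\quad\mbox{for all }x\in U_\beta.
\end{equation}

Assume that the open set $\{x\in U_\beta:\supp\mu_x\not\subset\overline U_\beta\}$ is not empty. Then it contains some $U_\gamma$. Pick $s\in E_\emptyset\cap J_\gamma$. The fiber $\lambda_\gamma^{-1}(s)$ is a gap $[p_i,q_i]$, and we put $x=\sigma_\gamma(q_i)\in U_\gamma$.

The point $x$ is the limit of the points $\sigma_\gamma(t)$ as $t$ decreases to $q_i$, and $\varphi>s$ at these points. It is also the limit of the points $\sigma_{\gamma(i,k)}(1)$ as $k\to\infty$, since they differ from $x$ only in the coordinate $\gamma(i,k)$. At the latter points $\varphi<s$ by (L2).

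Take $y\in\supp\mu_x\setminus\overline U_\beta$, and let $V$ be any open neighborhood of $y$ disjoint from $\overline U_\beta$. By Lemma~\ref{lsc} and (\ref{supp}), the support of $\mu_{x'}$ meets $V\cap Y_T$ for all $x'$ sufficiently close to $x$. Hence, by (\ref{comm}), the function $\varphi-s$ takes both signs on $V\cap Y_T$.

On the other hand, $y=\sigma_\delta(t)$ for some $\delta\in T$, and $\lambda_\delta(t)=s\in E_\emptyset\subset D_\delta$. So $t$ lies in a gap. If $O\ni t$ is an open interval shorter than this gap, then $\lambda_\delta-s$ does not take both signs on $O$. By $(*)$, the set $\sigma_\delta(O)$ is a neighborhood of $y$ in $Y_T$ when $O$ is small. This is a contradiction.
\end{proof}

Now let $x$ be an end. The sets $\overline U_\beta$, with $\beta$ in the chain of $x$, have intersection $\{x\}$. By Claim~\ref{cl2}, $\supp\mu_x\subset\{x\}$, which means that $(Rf)(x)=(R1)(x)\cdot f(x)$ for all $f\in C(Y)$. The ends are dense in $Y$, so $R=M_{R1}$.

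Thus $\{M_\varphi\}'$ is the algebra of all multiplication operators, and so is $\{M_\varphi\}''$. Since $\varphi$ is not injective, $Y\notin\DCP$. \qed

\section{Proof of Theorem~\ref{pos} and Corollary~\ref{retract}}\label{s:pos}

Let $K$ be an arcwise connected continuum with a dense open locally connected subset. Fix a real function $\varphi\in C(K)$ and a function $g$ with $M_g\in\{M_\varphi\}''$. Let $\Sigma$ be the set of all $s\in\varphi(K)$ such that $g$ is constant on $\varphi^{-1}(s)$. We have to prove that $\Sigma=\varphi(K)$. For $s\in\IR$ put
$$K_s^-=\overline{\{x\in K:\varphi(x)<s\}}\quad\mbox{and}\quad K_s^+=\overline{\{x\in K:\varphi(x)>s\}}.$$

\begin{claim}\label{cl3}
The set $\varphi^{-1}(\Sigma)$ is dense in $K$.
\end{claim}

\begin{proof}
It suffices to show that $\varphi^{-1}(\Sigma)$ meets every non-empty open set $U$ which is connected and locally connected.

First assume that some fiber $\varphi^{-1}(s)$ has an interior point $x\in U$. Choose $h\in C(K)$ which vanishes outside this fiber and satisfies $h(x)=1$. For each $y\in\varphi^{-1}(s)$ the operator $f\mapsto f(y)h$ commutes with $M_\varphi$, and hence with $M_g$. By (\ref{comm}), $g(y)=g(x)$. So $s\in\Sigma$.

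Now assume that no fiber has an interior point in $U$. Then $J=\Int\varphi(U)$ is a non-empty open interval. Consider the set
$$H=\{x\in U:x\in K^-_{\varphi(x)}\cap K^+_{\varphi(x)}\}.$$
We claim that $\varphi(H\cap V)=\Int\varphi(V)$ for each connected open set $V\subset U$. If $x\in H\cap V$, then the interval $\varphi(V)$ contains points on both sides of $\varphi(x)$. Conversely, if $s\in\Int\varphi(V)$, then the closed sets $K^-_s$ and $K^+_s$ cover $V$ and both meet it. So they have a common point in $V$, and this point lies in $H\cap\varphi^{-1}(s)$.

Since $U$ is locally connected, it follows that $\varphi|H:H\to J$ is an open surjection. Hence the multi-valued map $s\mapsto\overline{H\cap\varphi^{-1}(s)}$ is lower semi-continuous on $J$. Lemma~\ref{sel} gives probability measures $\nu_s$ supported by $\varphi^{-1}(s)$ and depending continuously on $s\in J$.

For a continuous function $h:\IR\to\IR$ with compact support in $J$, define an operator $R$ on $C(K)$ by
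$$(Rf)(x)=h(\varphi(x))\int f\,d\nu_{\varphi(x)}\quad\mbox{if }\varphi(x)\in J,$$
and $(Rf)(x)=0$ otherwise. It commutes with $M_\varphi$ by (\ref{comm}), so $Rg=g\cdot R1$. As $h$ is arbitrary, $g(x)=\int g\,d\nu_{\varphi(x)}$ whenever $\varphi(x)\in J$. Thus $J\subset\Sigma$.
\end{proof}

Assume that there is a point $s\in\varphi(K)\setminus\Sigma$.

\begin{claim}\label{cl4}
The function $g$ is constant on each of the sets $K_s^\pm\cap\varphi^{-1}(s)$.
\end{claim}

\begin{proof}
By symmetry it suffices to consider $K^-_s$, and we can assume that this set is not empty. Join a point where $\varphi<s$ to the fiber $\varphi^{-1}(s)$ by a path, and stop the path when it first reaches the fiber. We obtain a path $\gamma:[0,1]\to K$ with $\varphi(\gamma(t))<s$ for $t<1$ and $\varphi(\gamma(1))=s$.

Let $x\in K_s^-\cap\varphi^{-1}(s)$. By Claim~\ref{cl3}, $x$ is the limit of points $x_n\in\varphi^{-1}(\Sigma)$ with $\varphi(x_n)<s$. For large $n$ there is $t_n$ with $\varphi(\gamma(t_n))=\varphi(x_n)$, and necessarily $t_n\to1$. Therefore
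$$g(x)=\lim_{n\to\infty}g(x_n)=\lim_{n\to\infty}g(\gamma(t_n))=g(\gamma(1)).$$
\end{proof}

By Claim~\ref{cl3}, the fiber $\varphi^{-1}(s)$ has empty interior, so $K=K_s^-\cup K_s^+$. Since $K$ is connected, either one of these two sets is empty, or they have a common point, which then lies in $\varphi^{-1}(s)$. In both cases Claim~\ref{cl4} shows that $s\in\Sigma$. This contradiction proves Theorem~\ref{pos}. \qed

\begin{proof}[Proof of Corollary~\ref{retract}]
The case of a singleton is trivial. For a non-degenerate arcwise connected continuum $X$, the continuum $X^+$ from Subsection~\ref{ss:hair} belongs to $\DCP$ by Theorem~\ref{pos} and admits a monotone retraction onto $X$. For the second statement take $X=Y$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:t2}

Let $Y^+$ be the tree-like dendroid obtained by attaching a hair to $Y$ at each point of the set $\{e_\alpha:\alpha\in\A\}$, as in Subsection~\ref{ss:hair}. Let $\pi:Y^+\to Y$ be the retraction and $o=\sigma_\emptyset(0)$. For a non-empty compact metrizable space $S$ consider the bouquet
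$$B(S)=(Y^+\times S)/(\{o\}\times S).$$
Its base point will also be denoted by $o$.

Let $Z$ be a Cantor set and put $K=B(Z\times\{0,1\})$. Write $Z\times\{0,1\}$ as the limit of an inverse sequence of finite sets $S_n$ with surjective bonding maps. Then $K$ is the limit of the induced sequence of the spaces $K_n=B(S_n)$.

Each $K_n$ is a tree-like dendroid with a dense union of hairs, so $K_n\in\DCP$ by Theorem~\ref{pos}. The bonding maps $K_{n+1}\to K_n$ are surjective. They are open, because they are local homeomorphisms away from $o$ and send neighborhoods of $o$ onto neighborhoods of $o$. The limit $K$ is tree-like and arcwise connected, so it is a dendroid. The products of the hairs of $Y^+$ with $Z\times\{0,1\}$ are Cantor boxes with dense union in $K$.

It remains to prove that $K\notin\DCP$. Fix disjoint countable dense sets $D^0,D^1\subset(0,1)$. For $j\in\{0,1\}$ and $s\in D^j$ choose a strictly increasing sequence $G_s\subset D^j$ converging to $s$. Two-sided points are now defined for all values in $D^0\cup D^1$.

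\begin{lemma}\label{cantor}
For $j\in\{0,1\}$, each non-empty open interval $O\subset(0,1)$ contains a Cantor set $Q$ which misses $D^j$ and has a dense subset consisting of points of $D^{1-j}$ that are two-sided for the inclusion $Q\to\IR$.
\end{lemma}

\begin{proof}
Enumerate $D^j=\{d_n:n\in\IN\}$. We construct compact subsets $Q_1\subset Q_2\subset\cdots$ of $D^{1-j}$ and open sets $O_1\supset O_2\supset\cdots$ such that
$$Q_n\subset O_n\subset\overline O_n\subset O\setminus\{d_n\}.$$
Start with a singleton $Q_1\subset O\cap D^{1-j}$ and a small neighborhood $O_1$ of it.

Given $Q_n$ and $O_n$, select a point $s_n\in Q_n$. To obtain $Q_{n+1}$, add to $Q_n$ the set $G_{s_n}\cap O_n$ and a strictly decreasing sequence in $D^{1-j}\cap O_n$ converging to $s_n$. The set $Q_{n+1}\subset O_n$ is compact and misses $d_{n+1}$, so a suitable $O_{n+1}$ exists. The sets $Q_n$ are countable, so we can arrange that every point of $\bigcup_nQ_n$ is selected at some step.

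The closure $Q$ of $\bigcup_nQ_n$ lies in $\bigcap_n\overline O_n\subset O\setminus D^j$ and is therefore nowhere dense. Each point of $\bigcup_nQ_n$ is two-sided for the inclusion $Q\to\IR$. In particular, $Q$ has no isolated points and so is a Cantor set.
\end{proof}

Let $\Theta^j$ be the family of continuous functions $\theta:Z\to(0,1)\setminus D^j$ whose two-sided points with values in $D^{1-j}$ are dense in $Z$. This family is rich. Indeed, given locally constant intervals $J^z$, split $Z$ into finitely many non-empty clopen sets on which $J^z$ is constant. Then map each of them homeomorphically onto a Cantor set $Q\subset\Int J^z$ given by Lemma~\ref{cantor}.

Apply Lemma~\ref{exist} to the family $\Theta^j$, with $D=D^j$ and $D_\alpha=D^j$ for all $\alpha$. We get continuous level functions $\Phi^j:Y\times Z\to[0,1]$ which vanish exactly on $\{o\}\times Z$. They determine a continuous function
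$$\varphi:K\to[0,1],\quad\varphi(y,z,j)=\Phi^j(\pi(y),z),$$
with $\varphi^{-1}(0)=\{o\}$.

The complement $K\setminus\{o\}$ is the union of the two disjoint open sets $L^j=(Y^+\setminus\{o\})\times Z\times\{j\}$. They have the following properties:
\begin{itemize}
\item[(i)] no point of $L^j$ with value in $D^j$ is two-sided for $\varphi$;
\item[(ii)] the two-sided points for $\varphi$ with values in $D^{1-j}$ are dense in $L^j$.
\end{itemize}
The property (i) follows from Lemma~\ref{key} with $\alpha=\emptyset$ and the continuity of $\pi$. To check (ii), observe that for $y$ in the hair attached at $e_\alpha$ we have $\varphi(y,\cdot,j)=\Phi^j(e_\alpha,\cdot)\in\Theta^j$, and recall that the union of the hairs is dense in $Y^+$.

Let $(\mu_x)$ be the kernel of an operator $R\in\{M_\varphi\}'$. By Lemma~\ref{lsc}, the set
$$\{x\in L^j:L^{1-j}\cap\supp\mu_x\ne\emptyset\}$$
is open. By Lemma~\ref{transfer} and the property (i) of $L^{1-j}$, it contains no two-sided point with value in $D^{1-j}$. So it is empty by (ii). Together with (\ref{comm}), this shows that
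$$\supp\mu_x\subset L^j\cap\varphi^{-1}(\varphi(x))\mbox{ for }x\in L^j,\quad\mbox{and}\quad\supp\mu_o\subset\{o\}.$$

Define a continuous function $g:K\to[0,1]$ by $g=\varphi$ on $L^0$ and $g=0$ on $L^1\cup\{o\}$. By (\ref{comm}), $M_g$ commutes with $R$. Hence $M_g\in\{M_\varphi\}''$. The fiber $\varphi^{-1}(1)$ meets both $L^0$ and $L^1$, so $g$ is not constant on it. Therefore $K\notin\DCP$. \qed

\section{Some Open Problems}

The dendroid $Y$ was constructed inside the Hilbert cube and has a dense set of ramification points. We do not know whether simpler examples exist.

\begin{problem}
Does every dendroid in the plane belong to $\DCP$? Does every dendroid with a single ramification point?
\end{problem}

The dendroids $K_n$ in Theorem~\ref{main2} are not locally connected.

\begin{problem}
Does every inverse limit of locally connected continua with open surjective bonding maps belong to $\DCP$?
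\end{problem}

\end{document}
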